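\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Att}{\mathcal{A}}
\newcommand{\Oo}{\mathscr{O}}
\newcommand{\Uo}{\mathscr{U}}
\newcommand{\No}{\mathscr{N}}
\newcommand{\Hh}{\mathscr{H}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\uu}{\mathbf{u}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Necessary and Sufficient Conditions for the Irreducibility and Aperiodicity of Markov Chains in Terms of Their Control Models}
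\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Markov chains of the form $\Phi_{k+1}=F(\Phi_k,\alpha(\Phi_k,U_{k+1}))$, where the $U_k$ are i.i.d.\ and $\alpha(x,U_1)$ has a lower semi-continuous density. The criteria for $\varphi$-irreducibility and aperiodicity of Chotard and Auger, for $F$ of class $C^1$, and of Gissler, Durmus and Auger, for $F$ locally Lipschitz, require a controllability matrix of full rank.

We give characterizations that need no controllability hypothesis. The chain is $\varphi$-irreducible if and only if, from every state, a set of controls of positive Lebesgue measure leads to states that the control model can reach exactly from everywhere. It is then aperiodic if and only if a steadily attracting state exists. We also characterize $\varphi$-irreducible T-chains. In particular, the rank condition in the earlier theorems can be replaced by forward accessibility at one globally attracting state, even where Sard's theorem fails.

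The map $F$ need only be continuous and satisfy a Lusin condition, which holds for locally Lipschitz, differentiable and semi-algebraic maps. Without it the results are false. For analytic $F$, we show that $\varphi$-irreducibility is equivalent to a relative rank condition at a globally attracting state and implies the T-chain property.
\end{abstract}

\section{Introduction}

The ergodic theory of Markov chains on general state spaces starts from $\varphi$-irreducibility, aperiodicity and a supply of small sets. For a chain given by a recursion
\begin{equation}\label{eq:model}
\Phi_{k+1}=F(\Phi_k,\alpha(\Phi_k,U_{k+1})),\qquad k\ge0,
\end{equation}
one would like to read these properties on the deterministic control model, in which the random input $\alpha(\Phi_k,U_{k+1})$ is replaced by a control.

When $F$ is $C^\infty$ and $\alpha(x,u)=u$, a chain with a forward accessible control model is $\varphi$-irreducible exactly when a globally attracting state exists \cite{MC}, \cite[Chapter~7]{MT}. Chotard and Auger \cite[Theorems~4.1--4.4]{CA} introduced model \eqref{eq:model} and obtained this equivalence for $F$ of class $C^1$, under a full rank condition on the controllability matrix. Under the same condition they characterized aperiodicity by steadily attracting states. The most general version we know is due to Gissler, Durmus and Auger \cite{GDA}. They allow manifolds and a locally Lipschitz $F$, and require every element of a Clarke Jacobian to have full rank; see \cite{GWAH} for an application to CMA-ES. Shirikyan's criterion \cite{Sh} assumes solid controllability and smoothness in the noise, from which a point of full rank is obtained by Sard's theorem.

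The full rank condition is far from necessary. It fails whenever the chain is absorbed by a set with empty interior, as commonly happens with projections, thresholds or redundant coordinates. For polynomial and semi-polynomial maps, sufficient conditions in such degenerate cases have been found by restricting the chain to an algebraic variety \cite{Mo,BFS}. Below $C^\infty$, the rank condition can fail even for forward accessible models: Kaufman \cite{Ka} constructed a $C^1$ map from $\R^3$ onto a square whose derivative has rank at most one everywhere. In this paper we remove the condition.

\paragraph{Toy Examples}
Let $Q\subset\R^2$ be compact and convex with non-empty interior, let $\Pi_Q$ be the projection onto $Q$, and let $e=(0,1)$. With standard normal $U_k$, consider
\begin{equation}\label{eq:toy}
\Phi_{k+1}=\Pi_Q(\Phi_k+U_{k+1}e).
\end{equation}
If $Q$ has a unique highest point, that point is steadily attracting. Yet the chain is $\varphi$-irreducible for the square $|x_1|+|x_2|\le1$, and is not for the unit disc. In both cases the rank condition fails, because the vertical axis is invariant. Our results distinguish the two cases.

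\paragraph{Summary of main contributions}
We give necessary and sufficient conditions for \eqref{eq:model} to be $\varphi$-irreducible (Theorem~\ref{th:irr}), a $\varphi$-irreducible T-chain (Theorem~\ref{th:T}), and $\varphi$-irreducible and aperiodic (Theorem~\ref{th:ap}). They apply to all the models of \cite{CA,GDA}, whatever the rank, and also to maps that are not locally Lipschitz and to state spaces that are not manifolds. Theorem~\ref{th:fa} is a practical condition involving no derivative, and Theorem~\ref{th:an} settles the analytic case. Counterexamples show that our regularity assumption cannot be reduced to continuity, and that Lebesgue measure cannot be eliminated from the characterization, even for $C^\infty$ maps.

The main step is a topological substitute for the constant rank theorem (Proposition~\ref{pr:local}). Several of its ingredients are borrowed. Working at a point of maximal rank is classical in geometric control \cite{JS}. The Brouwer degree is used for controllability in \cite{AS,Sh}. Measuring dimension by essential maps is Alexandroff's idea \cite[Chapter~VI]{HW}, and our use of Lusin's property follows an argument of Banach \cite[Chapter~IX]{Sa}.

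Section~\ref{sec:bg} recalls facts on Markov chains, and Section~\ref{sec:cm} studies the control model. The main results are in Section~\ref{sec:main}, the examples in Section~\ref{sec:app}, and the longer proofs in the appendix.

\paragraph{Notations}
We write $\Leb$ for Lebesgue measure, $I=[0,1]$, and $\deg(f,\Omega,t)$ for the Brouwer degree of $f$ on $\Omega$ at the value $t$. By convention $\R^0=I^0$ is a point, with empty boundary and unit measure, on which every map has degree $1$. We often write $fg$ for $f\circ g$.

\section{Background on Markov Chains}\label{sec:bg}

Let $P$ be the kernel of a chain $\Phi$ on a locally compact separable metric space $\X$. The chain is \emph{$\varphi$-irreducible} if there is a non-trivial measure $\varphi$ such that $\varphi(A)>0$ implies $\sum_{k\ge1}P^k(x,A)>0$ for all $x$. A set $E$ is \emph{petite} if $\sum_k a_kP^k(x,\cdot)\ge\eta$ for all $x\in E$, for some probability vector $(a_k)$ and non-trivial measure $\eta$. It is \emph{small} if $(a_k)$ can be concentrated on one $k\ge1$. The chain is a \emph{T-chain} if some $\sum_ka_kP^k$ dominates a non-negative kernel $T$ such that $T(\cdot,\X)>0$ and every $T(\cdot,A)$ is lower semi-continuous.

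A \emph{$d$-cycle} consists of disjoint Borel sets $D_i$, $i\in\mathbb Z/d\mathbb Z$, such that $P(x,D_{i+1})=1$ on $D_i$ and whose union carries every irreducibility measure. The \emph{period} of a $\varphi$-irreducible chain is the largest such $d$, and \emph{aperiodic} means period $1$. We use the following results from \cite{MT}.
\begin{itemize}
\item[B1.] A $\varphi$-irreducible chain has a small set that is reached with positive probability from every state (Theorem~5.2.2).
\item[B2.] If every state has an open petite neighborhood, $\Phi$ is a T-chain (Propositions~6.2.3 and 6.2.4).
\item[B3.] For a $\varphi$-irreducible T-chain, compact sets are petite (Theorem~6.2.5). For a $\varphi$-irreducible aperiodic chain, petite sets are small (Theorem~5.5.7).
\end{itemize}

\section{Deterministic Control Model: Definitions and First Results}\label{sec:cm}

\subsection{Assumptions and Control Model}

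We make the following assumptions on \eqref{eq:model}.
\begin{itemize}
\item[A1.] $\X$ is a locally compact separable metric space of finite topological dimension $n$. The map $\alpha$ is measurable with values in an open set $\W\subset\R^p$. The $U_k$ are i.i.d.\ and independent of $\Phi_0$.
\item[A2.] $\alpha(x,U_1)$ has a density $p_x$ with respect to a fixed $\sigma$-finite measure $\zeta$ equivalent to $\Leb$ on $\W$, and $(x,w)\mapsto p_x(w)$ is lower semi-continuous.
\item[A3.] $F:\X\times\W\to\X$ is continuous.
\end{itemize}
In the notation of \cite{CA}, put $S_x^0=x$, $p_x^0=1$ and, for $\w\in\W^k$,
\[
S_x^{k+1}(\w,w)=F(S_x^k(\w),w),\qquad p_x^{k+1}(\w,w)=p_x^k(\w)\,p_{S_x^k(\w)}(w).
\]
As functions of $(x,\w)$, $S_x^k(\w)$ is continuous and $p_x^k(\w)$ is lower semi-continuous. The control sets are $\Oo_x^k=\{\w:p_x^k(\w)>0\}$, so $\{(x,\w):\w\in\Oo_x^k\}$ is open. For $k\ge1$, a \emph{$k$-steps path} from $x$ to $E$ is a $\w\in\Oo_x^k$ with $S_x^k(\w)\in E$.

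A map from a subset of $\R^j$ to $\X$ has \emph{Lusin's property} if it sends Lebesgue null sets to sets of zero $j$-dimensional Hausdorff measure. Our last assumption asks for this on almost every slice.
\begin{itemize}
\item[A4.] For all $x\in\X$, $k\ge1$, $1\le j\le n$ and linear $\Lambda:\R^j\to\R^{kp}$, the map $s\mapsto S_x^k(b+\Lambda s)$, defined where $b+\Lambda s\in\Oo_x^k$, has Lusin's property for almost every $b\in\R^{kp}$.
\end{itemize}

\begin{remark}[Checking A4]\label{rem:A4}
Call $F$ \emph{countably Lipschitz} if $\X\times\W$ is a countable union of sets on each of which $F$ is Lipschitz. This property passes to compositions, hence to every $S_x^k$, and it implies A4. It holds for locally Lipschitz maps and for everywhere differentiable maps. By decomposition into $C^1$ cells, it also holds for semi-algebraic maps and, more generally, for maps definable in an o-minimal structure. Thus $\sqrt{|x|}$ and $x\log|x|$ are allowed. When $\X$ is open in $\R^n$, A4 also holds if every $S_x^k$ is in $W^{1,q}_{\rm loc}$ for some $q>n$, by Fubini's theorem and \cite{MM}.
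\end{remark}

\begin{remark}[Manifolds]\label{rem:man}
Controls in a manifold, as in \cite{GDA}, reduce to our setting. Take countably many charts with disjoint images in $\R^p$ and a subordinate partition of unity $(\chi_i)$. Represent the control $w$ in chart $i$ with probability $\chi_i(w)$. This preserves A2, the kernel $P$ and the trajectories of the control model.
\end{remark}

\subsection{Accessibility, Attracting and Attainable States}

Let $A_+^0(x)=\{x\}$, $A_+^k(x)=S_x^k(\Oo_x^k)$ and $A_+(x)=\bigcup_{k\ge0}A_+^k(x)$. The control model is \emph{forward accessible} if every $A_+(x)$ has non-empty interior in $\X$. The sets of \emph{globally attracting} states and of \emph{attainable} states are, respectively,
\[
M=\bigcap_{y\in\X}\overline{A_+(y)},\qquad \Att=\bigcap_{y\in\X}A_+(y).
\]
Every state has arbitrarily long paths to any open set meeting $M$. A state $x^*$ is \emph{steadily attracting} if, for every $y$ and every neighborhood of $x^*$, there is a $k$-steps path from $y$ to that neighborhood for all large $k$. Attainable and steadily attracting states were introduced in \cite{CA}.

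A set $E$ is \emph{invariant} if $A_+(x)\subset E$ for all $x\in E$. The chain almost surely never leaves an invariant Borel set.

\begin{definition}
A Borel set $E$ is \emph{essentially reachable from $y$} if, for some $k\ge1$, the $k$-steps paths from $y$ to $E$ form a set of positive Lebesgue measure.
\end{definition}

This notion depends only on $F$ and the control sets. Since $P^k(y,\cdot)$ is the image of $m_y^k:=p_y^k\,\zeta^{\otimes k}$ under $S_y^k$, it is equivalent to $P^k(y,E)>0$ for some $k\ge1$.

\begin{proposition}\label{pr:basic}
Assume A1--A3.
\begin{itemize}
\item[(i)] Each $A_+(x)$ is $\sigma$-compact and invariant, and $M$ is closed and invariant. If $x\in\Att$, then $\Att=A_+(x)$.
\item[(ii)] The map $y\mapsto m_y^k$ is continuous in total variation, and $y\mapsto P^k(y,\cdot)$ is weakly continuous. For $\Uo$ open, $P^k(y,\Uo)$ is lower semi-continuous in $y$, and is positive if and only if there is a $k$-steps path from $y$ to $\Uo$.
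\end{itemize}
\end{proposition}

\subsection{A Topological Rank}

\begin{definition}
A \emph{$j$-cell at $x$} is an affine map $\iota:I^j\to\Oo_x^k$, for some $k\ge1$. It is \emph{essential} if there is a Lipschitz map $\pi:\X\to\R^j$ such that $\deg(\pi S_x^k\iota,I^j,0)$ is defined and non-zero. The \emph{topological rank} $\rho(x)$ is the largest $j\ge0$ for which an essential $j$-cell at $x$ exists. We put
\[
Z=\{x\in\X:\rho(x)=\min\nolimits_{\X}\rho\}.
\]
\end{definition}

When $\X$ is open in $\R^n$ and $F$ is $C^1$, the controllability matrix $C_x^k(\w)$ is the Jacobian of $S_x^k$ at $\w$. If it has rank $j$ at some $\w\in\Oo_x^k$, the inverse function theorem gives an essential $j$-cell. The full rank condition at every state is thus a special case of $\rho\equiv n$, in which case $Z=\X$.

\begin{proposition}\label{pr:rho}
Assume A1--A3. Then $\rho\le n$, $\rho$ is lower semi-continuous, and $\rho(x)\le\rho(y)$ whenever $x\in\overline{A_+(y)}$. Consequently $Z$ is closed and invariant, and $\Att\subset M\subset Z$.
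\end{proposition}

The next proposition is the core of the paper. By part (iii), once the rank can no longer increase, a single path to one of the sets $H$ yields an open set of such paths, although $H$ may have empty interior.

\begin{proposition}\label{pr:local}
Assume A1--A4. Let $x\in\X$ and $r=\rho(x)$. There exist $k\ge1$, an open neighborhood $\No$ of $x$ and a family $\Hh$ of relatively closed subsets of $\No$ with the following properties.
\begin{itemize}
\item[(i)] For each $H\in\Hh$ there is a probability measure $\nu$ such that $\nu\ll P^k(z,\cdot)$ and $\supp\nu\subset A_+^k(z)$ for all $z\in H$.
\item[(ii)] Every $z\in\No$ with $\rho(z)\le r$ belongs to some $H\in\Hh$.
\item[(iii)] If $\rho(y)\le r$, $H\in\Hh$ and $j\ge1$, the $j$-steps paths from $y$ to $H$ form an open set.
\end{itemize}
\end{proposition}

A Baire argument then selects a single set $H$ that serves all initial states.

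\begin{proposition}\label{pr:global}
Assume A1--A4, and suppose that some $x^*\in M$ satisfies $A_+(y)\cap A_+(x^*)\ne\emptyset$ for all $y\in\X$. Then there exist $k\ge1$, a Borel set $H$, a probability measure $\nu$ and a state $x^\circ$ such that:
\begin{itemize}
\item[(i)] $\nu\ll P^k(z,\cdot)$ and $x^\circ\in A_+^k(z)$ for all $z\in H$;
\item[(ii)] if $y\in Z$ has a $j$-steps path to $H$, then $\nu\ll P^{j+k}(y,\cdot)$;
\item[(iii)] for some $j_0\ge1$ and some open $\Uo$ meeting $M$, every $y\in\Uo\cap M$ has a $j_0$-steps path to $H$;
\item[(iv)] every state has a path to $H$. In particular $x^\circ$ is attainable.
\end{itemize}
\end{proposition}

\section{Main Results}\label{sec:main}

\subsection{T-chain and Irreducibility}

\begin{theorem}\label{th:irr}
Assume A1--A4. The following statements are equivalent.
\begin{itemize}
\item[(i)] $\Phi$ is $\varphi$-irreducible.
\item[(ii)] The set $\Att$ of attainable states is essentially reachable from every state.
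\item[(iii)] There is a globally attracting state $x^*$ such that $A_+(x^*)$ is essentially reachable from every state in some neighborhood of $x^*$.
\item[(iv)] An attainable state exists, and $Z$ is essentially reachable from every state.
\end{itemize}
In particular, if $\rho$ is constant, whatever its value, $\Phi$ is $\varphi$-irreducible if and only if an attainable state exists.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(iii). The support of an irreducibility measure $\varphi$ is non-empty, and it lies in $M$ by Proposition~\ref{pr:basic}(ii). For any $x$, the chain started at $x$ never leaves $A_+(x)$, so $\varphi$ is carried by $A_+(x)$. Therefore
\begin{equation}\label{eq:full}
A_+(x)\text{ is essentially reachable from }y,\quad\text{for all }x,y\in\X .
\end{equation}

(iii)$\Rightarrow$(iv). The neighborhood of $x^*$ is reached with positive probability from every state, hence so is $A_+(x^*)$. Since $A_+(x^*)\subset M\subset Z$, the set $Z$ is essentially reachable from every state. Moreover $A_+(x^*)$ meets every $A_+(y)$, so Proposition~\ref{pr:global} gives an attainable state.

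(iv)$\Rightarrow$(i). Apply Proposition~\ref{pr:global} with $x^*$ attainable, and let $\nu(A)>0$. By parts (ii) and (iv) of that proposition, $\sum_{l\ge1}P^l(z,A)>0$ for all $z\in Z$. As $Z$ is reached with positive probability from every state, the same holds on $\X$. So $\nu$ is an irreducibility measure.

Finally, (i) and (iv) give (ii) by \eqref{eq:full} and Proposition~\ref{pr:basic}(i), while (ii) gives (iv) because $\Att\subset Z$.
\end{proof}

The T-chain property corresponds to a uniform version of condition (iii).

\begin{theorem}\label{th:T}
Assume A1--A4. Then $\Phi$ is a $\varphi$-irreducible T-chain if and only if there exist a globally attracting state $x^*$, a neighborhood $\No$ of $x^*$, $k\ge1$ and a compact set $K\subset\Oo_{x^*}^k$ such that
\begin{equation}\label{eq:unif}
\inf_{y\in\No}\ \Leb\{\w\in K: S_y^k(\w)\in A_+(x^*)\}>0 .
\end{equation}
In that case every compact set is petite.
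\end{theorem}

The proof is in the appendix. We deduce two practical conditions.

\begin{theorem}[Practical condition without derivatives]\label{th:fa}
Assume A1--A4. If $A_+(x^*)$ has non-empty interior for some globally attracting state $x^*$, then $\Phi$ is a $\varphi$-irreducible T-chain. In particular, when the control model is forward accessible, $\Phi$ is $\varphi$-irreducible if and only if a globally attracting state exists.
\end{theorem}

\begin{proof}
The interior of $A_+(x^*)$ is an open set meeting $M$, so there is a $k$-steps path $\w^*$ from $x^*$ to it. By continuity, $S_y^k(\w)\in A_+(x^*)$ for all $(y,\w)$ near $(x^*,\w^*)$, which gives \eqref{eq:unif}. The necessity of a globally attracting state is part of Theorem~\ref{th:irr}.
\end{proof}

The rank conditions of \cite{CA,GDA} at $x^*$ imply that $A_+(x^*)$ has non-empty interior, by the inverse function theorem or Clarke's version of it. Thus Theorems~\ref{th:fa} and \ref{th:ap} contain the main theorems of both papers.

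For the second condition, let $\X$ be open in $\R^n$ and let $J^k:\X\times\W^k\to\X$ be the joint map $J^k(x,\w)=S_x^k(\w)$. We compare the rank of the controllability matrix with that of $DJ^k$, instead of with $n$.

\begin{theorem}[Relative rank condition]\label{th:an}
Assume A1 and A2, with $\X$ open in $\R^n$.
\begin{itemize}
\item[(i)] Let $F$ be $C^1$, let $x^*$ be globally attracting, and let $\w^*\in\Oo_{x^*}^k$. If $\rank DJ^k\le\rank C_{x^*}^k(\w^*)$ on a neighborhood of $(x^*,\w^*)$, then $\Phi$ is a $\varphi$-irreducible T-chain.
\item[(ii)] Let $F$ be real analytic, let $\X$ and $\W$ be connected, and let $n_k$ be the maximal rank of $DJ^k$. Then $\Phi$ is $\varphi$-irreducible if and only if $\rank C_{x^*}^k(\w^*)=n_k$ for some globally attracting $x^*$, some $k\ge1$ and some $\w^*\in\Oo_{x^*}^k$. In that case $\Phi$ is a T-chain.
\end{itemize}
\end{theorem}

The proof is in the appendix. For $F(x,w)=Ax+Bw$, the rank equality in (ii) says that the range of $A^k$ lies in that of $[A^{k-1}B|\cdots|B]$. This is the classical condition for null controllability.

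\subsection{Aperiodicity}

\begin{theorem}\label{th:ap}
Assume A1--A4. Then $\Phi$ is $\varphi$-irreducible and aperiodic if and only if $\Att$ is essentially reachable from every state and a steadily attracting state exists. More generally, the period of a $\varphi$-irreducible $\Phi$ equals
\[
\gcd\{t\ge1: x\in A_+^t(x)\}\qquad\text{for every }x\in\Att .
\]
\end{theorem}

The proof is in the appendix. By B3, if $x^*$ is steadily attracting in Theorem~\ref{th:T}, \ref{th:fa} or \ref{th:an}, then $\Phi$ is an aperiodic $\varphi$-irreducible T-chain and every compact set is small.

\section{Applications}\label{sec:app}

\subsection{Toy Examples}

For the chain \eqref{eq:toy} on $\X=\R^2$, the map $F(x,w)=\Pi_Q(x+we)$ is Lipschitz and $\Oo_x^k=\R^k$. Suppose that $Q$ has a unique highest point $q^+$ and a unique lowest point $q^-$. Then $F(x,w)\to q^\pm$ as $w\to\pm\infty$, for every $x$, so $q^+$ is steadily attracting.

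For the square $|x_1|+|x_2|\le1$, we have $F(x,w)=q^+$ as soon as $w\ge1+|x_1|-x_2$. Hence \eqref{eq:unif} holds, and the chain is an aperiodic $\varphi$-irreducible T-chain. For the disc, both $\{x_1=0\}$ and its complement are invariant, so no state is attainable and the chain is not $\varphi$-irreducible.

Now let $q^+$ and $q^-$ have different first coordinates. From any state, one step produces any first coordinate strictly between them, by the intermediate value theorem. A second step reaches any point of $Q$ with that first coordinate. Theorems~\ref{th:fa} and \ref{th:ap} show that the chain is an aperiodic $\varphi$-irreducible T-chain and that $Q$ is small, with no regularity assumption on $\partial Q$.

\subsection{Step-size Adaptive Algorithms with a Nonsmooth Update}

Take the normalized evolution strategy of \cite[Section~5.2]{CA}, with a general step-size factor $\Gamma$:
\[
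F(z,w)=\frac{z+\ell(w)}{\Gamma(w)},\qquad \ell(w)=\kappa\sum_{i=1}^\mu\beta_iw^i,\qquad z\in\R^n,\ w\in\R^{n\mu},
\]
where $\kappa>0$ and $\sum_i\beta_i=1$. The objective function is continuous, scaling-invariant with respect to $0$, and has negligible level sets. The density computed in \cite{CA} then satisfies A2, each $\Oo_z^1$ is unbounded, and $\Oo_0^1$ is an open cone. Let $\Gamma>0$ be continuous and countably Lipschitz, with $\Gamma(w)/|w|\to\infty$ as $|w|\to\infty$.

Since $F(z,w)\to0$ as $|w|\to\infty$, the state $0$ is steadily attracting. Let $K\subset\Oo_0^1$ be a closed ball and $\gamma=\max_K\Gamma$. For $w\in K$, the function $t\mapsto t/\Gamma(tw)$ takes the value $1/\gamma$ on $(0,1]$. Hence $A_+^1(0)$ contains $\ell(K)/\gamma$, which has non-empty interior. The chain is therefore an aperiodic $\varphi$-irreducible T-chain, and compact sets are small.

\subsection{Limits of the Results}

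In the following examples, $\X=\W=\R$ and the noise is standard normal.

\begin{example}[A4 cannot be dropped]
Let $c$ be the Cantor function, extended by constants, and $F(x,w)=x+2c(w)-1$. Then $F$ is H\"older continuous on bounded sets and $A_+^k(x)=[x-k,x+k]$. Every state is attainable and steadily attracting, and the model is forward accessible. But $c(U_1)$ is almost surely rational, so the chain stays in $\Phi_0+\mathbb Q$ and is not $\varphi$-irreducible.
\end{example}

\begin{example}[Lebesgue measure cannot be eliminated]
Let $F(x,w)=xg(w)$, where $g$ is $C^\infty$ and has a zero. Then $\Att=\{0\}$, and the chain is $\varphi$-irreducible if and only if $\Leb\{g=0\}>0$.

Let $\chi$ be an increasing homeomorphism of $\R$ that maps the ternary Cantor set onto a Cantor set of positive measure and is affine on each complementary interval. Let $b_i\ge0$ be smooth, bounded with bounded derivatives, and positive exactly on the $i$th of these intervals. If $\epsilon_i>0$ decreases fast enough, both $g_1=\sum_i\epsilon_ib_i$ and $g_2=g_1\circ\chi^{-1}$ are $C^\infty$. The change of control $\chi$ identifies the trajectories of the two models and preserves the rank of every controllability matrix. Only the second chain is $\varphi$-irreducible.
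\end{example}

\begin{example}[Analyticity is needed in Theorem~\ref{th:an}(ii)]
Let $\theta:\R\to[0,1]$ be $C^\infty$ and vanish exactly on $(-\infty,0]$, and let $F(x,w)=x\,\theta(w^2-x^2)$. For $x\ne0$ we have $F(x,w)=0$ if and only if $|w|\le|x|$, so the chain is $\delta_0$-irreducible and $M=\{0\}$. Since $|F(x,w)|\le|x|$, we get $P^k(x,\{0\})\le k|x|$ for $x\ne0$. So \eqref{eq:unif} fails, and the chain is not a T-chain.
\end{example}

\section{Appendix}

\subsubsection*{Proof of Proposition~\ref{pr:basic}}

(i) Each $A_+^k(x)$ is a continuous image of a $\sigma$-compact set, and $A_+(x)$ is invariant by concatenation of paths. Let $x_i\in A_+(y)$ converge to $x$, and let $\w\in\Oo_x^k$. Then $\w\in\Oo_{x_i}^k$ for large $i$, and $S_{x_i}^k(\w)\to S_x^k(\w)$. So $\overline{A_+(y)}$ is invariant. The intersections $M$ and $\Att$ are therefore invariant, and $A_+(x)\subset\Att\subset A_+(x)$ for $x\in\Att$.

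(ii) By lower semi-continuity, $(p_x^k-p_y^k)^+\to0$ pointwise as $y\to x$. Both functions are probability densities, so dominated convergence gives $m_y^k\to m_x^k$ in total variation. Together with the continuity of $S_y^k(\w)$, this gives weak continuity of $P^k(y,\cdot)$, and hence lower semi-continuity on open sets. Finally, the $k$-steps paths to an open set form an open set, which has positive measure if it is non-empty. \qed

\subsubsection*{Proof of Proposition~\ref{pr:rho}}

A continuous map from a compact metric space of dimension less than $j$ to $\R^j$ can be uniformly approximated by continuous maps that omit $0$ \cite[Theorem~VI~1]{HW}. Applied to $\pi$ on $S_x^k\iota(I^j)$, this shows that no $j$-cell with $j>n$ is essential.

By compactness and stability of the degree, an essential cell at $x$ is an essential cell at every $z$ near $x$. So $\rho$ is lower semi-continuous. If $\uu$ is a path from $y$ to $z$ and $\iota$ is an essential cell at $z$, then $s\mapsto(\uu,\iota(s))$ is an essential cell at $y$. Hence $\rho\le\rho(y)$ on $A_+(y)$, and then on its closure. The assertions on $Z$ follow. \qed

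\subsubsection*{Two lemmas on degrees}

Fix $r\ge0$, a Lipschitz map $\pi:\X\to\R^r$ and an open ball $B\subset\R^r$ centered at $0$. A \emph{sheet} is a continuous map $g:I^r\to\X$ such that
\[
\pi g(\partial I^r)\cap B=\emptyset\qquad\text{and}\qquad\deg(\pi g,I^r,0)\ne0 .
\]
The degree is then the same at every $t\in B$. The sheet is \emph{regular} if $\pi g$ sends null sets to null sets.

The \emph{fiber} of $g$ over $t\in B$ is the compact set $g(I^r)\cap\pi^{-1}(t)$. If $h:\X\to\R$ is Lipschitz and does not vanish on this fiber, we define
\[
\deg_g(h,t)=\deg\big(\pi g,\ \{s\in(0,1)^r:h(g(s))>0\},\ t\big).
\]
For two sheets, we write $g\approx g'$ if $\deg_g(h,t)=\deg_{g'}(h,t)$ whenever both sides are defined.

\begin{lemma}\label{lm:deg}
The following statements hold.
\begin{itemize}
\item[(a)] Suppose that $\deg_g(h,t)$ is defined. For all sheets $g'$ uniformly close to $g$ and all $(c,t')$ close to $(0,t)$, the number $\deg_{g'}(h-c,t')$ is defined and equal to it.
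\item[(b)] If $g$ is regular and $h$ is Lipschitz, then $\deg_g(h-c,t)$ is defined on a dense open set of $(c,t)\in\R\times B$.
\item[(c)] If $g'\approx g$, $g\approx g''$ and $g$ is regular, then $g'\approx g''$.
\item[(d)] Let $G:I\times I^r\to\X$ be continuous, with every $G_\tau=G(\tau,\cdot)$ a sheet. Whenever the right-hand side is defined,
\[
\deg\big((hG,\pi G),I^{r+1},(0,t)\big)=\deg_{G_1}(h,t)-\deg_{G_0}(h,t).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The set $(\pi g)^{-1}(t)$ splits into two compact parts, on which $hg>0$ and $hg<0$ respectively. Choose an open neighborhood $\Omega$ of the first part whose closure lies in $(0,1)^r\cap\{hg>0\}$. For nearby data, the preimages of $t'$ under $\pi g'$ stay close to the two parts. So $hg'-c$ is positive at those in $\Omega$ and negative at the others. Excision and stability of the degree on $\Omega$ give the claim.

(b) The number is defined exactly when $(c,t)$ is outside the compact set $(hg,\pi g)(I^r)$. Suppose that this set contains a product $L\times B'$ of an open interval and an open ball. For each $c\in L$, the image under $\pi g$ of the closed set $\{hg=c\}$ contains $B'$. By regularity, these uncountably many disjoint sets all have positive measure, which is impossible.

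(c) Suppose that $\deg_{g'}(h,t)$ and $\deg_{g''}(h,t)$ are defined. By (a) and (b), we can replace $(h,t)$ by a nearby $(h-c,t')$ that leaves both numbers unchanged and at which $\deg_g$ is defined. All three then agree.

(d) The value $(0,t)$ is not taken on $\partial I^{r+1}$. Both sides depend only on $f_0=hG$ and $f=\pi G$ and, as in (a), are unchanged by small uniform perturbations of these maps. We may therefore assume that $f_0$ and $f$ are smooth, that $(0,t)$ is a regular value of $(f_0,f)$, and that $t$ is a regular value of $f$, $f(0,\cdot)$ and $f(1,\cdot)$.

Then $f^{-1}(t)$ is a finite union of circles and of arcs whose endpoints lie on the faces $\tau=0$ and $\tau=1$. Orient it by tangent vectors $v$ with $\det(v^T;Df)>0$. At a zero of $f_0$ on this curve, $\det D(f_0,f)$ has the sign of $Df_0\,v$. So the left-hand side equals the number of terminal points where $f_0>0$, minus the number of initial points where $f_0>0$. At an endpoint, $\det D_sf$ has the sign of the $\tau$-component of $v$. On the face $\tau=1$ this sign is positive at terminal points and negative at initial points, and on the face $\tau=0$ the signs are reversed. This gives the formula.
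\end{proof}

\begin{lemma}\label{lm:core}
For every regular sheet $g$ there is a probability measure $\nu$ on $\X$ such that:
\begin{itemize}
\item[(a)] $\supp\nu\subset g'(I^r)$ for every sheet $g'\approx g$;
\item[(b)] $\nu(A)>0$ implies $\Leb(g'^{-1}(A))>0$ for every regular sheet $g'\approx g$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Sigma=\bigcap_{g'\approx g}g'(I^r)$, a compact set. We first show that $\pi(\Sigma)\supset B$.

Fix $t_0\in B$ and $\epsilon>0$. Cover $g(I^r)$ by open balls of radius $\epsilon/2$ with centers $z_1,\dots,z_m$. Apply Lemma~\ref{lm:deg}(b) successively to the functions $\dist(z_i,\cdot)$, shrinking an open set of values of $t$ at each step. This gives radii $\epsilon_i\in(\epsilon/2,\epsilon)$ and a point $t\in B$ with $|t-t_0|<\epsilon$, such that no sphere $\{\dist(z_i,\cdot)=\epsilon_i\}$ meets the fiber of $g$ over $t$. The Lipschitz functions
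\[
h_i=\min\Big\{\epsilon_i-\dist(z_i,\cdot),\ \min_{l<i}\big(\dist(z_l,\cdot)-\epsilon_l\big)\Big\}
\]
do not vanish on this fiber. The sets $\{h_i>0\}$ are disjoint and cover it. By additivity of the degree,
\[
\sum_i\deg_g(h_i,t)=\deg(\pi g,I^r,t)\ne0 .
\]
Choose $i$ with $\deg_g(h_i,t)\ne0$. The fiber then contains a point $z^\epsilon$ with $h_i(z^\epsilon)>0$.

If $g'\approx g$, then $g'(I^r)$ meets $\{h_i\ge0\}$, since otherwise $\deg_{g'}(h_i,t)$ would be defined and equal to $0$. Hence $\dist(z^\epsilon,g'(I^r))\le2\epsilon$ for all $g'\approx g$. As $\epsilon\to0$, the points $z^\epsilon\in g(I^r)$ have a limit point. It lies in $\Sigma$, and its image under $\pi$ is $t_0$. This proves the claim.

A continuous surjection between compact metric spaces has a Borel right inverse. So there is a Borel map $\sigma:B\to\Sigma$ with $\pi\sigma(t)=t$. Let $\nu$ be the image under $\sigma$ of the uniform distribution on $B$. Then (a) holds. For $g'\approx g$ we have
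\[
\sigma^{-1}(A)\subset\pi(A\cap\Sigma)\subset\pi g'\big(g'^{-1}(A)\big),
\]
which gives (b) when $g'$ is regular.
\end{proof}

\subsubsection*{Proof of Proposition~\ref{pr:local}}

Let $s\mapsto b_0+\Lambda s\in\Oo_x^k$ be an essential $r$-cell at $x$, with associated map $\pi$. Put $g_{z,b}(s)=S_z^k(b+\Lambda s)$. By compactness and stability of the degree, we can choose an open neighborhood $\No$ of $x$, an open ball $V$ around $b_0$ and an open ball $B$ around $0$ such that
\[
b+\Lambda I^r\subset\Oo_z^k\quad\text{and}\quad g_{z,b}\text{ is a sheet},\qquad\text{for all }(z,b)\in\No\times V .
\]
By A4, and since $\pi$ is Lipschitz, for each $z\in\No$ the sheet $g_{z,b}$ is regular for almost every $b\in V$. (For $r=0$ every sheet is regular.) Let $\Hh$ consist of the sets
\[
H_g=\{z\in\No: g_{z,b}\approx g\text{ for all }b\in V\},\qquad g\text{ a regular sheet}.
\]
They are closed in $\No$ by Lemma~\ref{lm:deg}(a).

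(i) Let $\nu$ be the measure associated with $g$ by Lemma~\ref{lm:core}, and let $z\in H_g$. Then $\supp\nu\subset g_{z,b_0}(I^r)\subset A_+^k(z)$. If $\nu(A)>0$, the set $\{s:S_z^k(b+\Lambda s)\in A\}$ has positive measure for almost every $b\in V$. By Fubini's theorem, there is an $s\in I^r$ for which $\{b\in V:S_z^k(b+\Lambda s)\in A\}$ has positive measure. Since $V+\Lambda s\subset\Oo_z^k$, we get $P^k(z,A)>0$.

(ii) Choose $b$ with $g=g_{z,b}$ regular. For $b'\in V$, the map $(\tau,s)\mapsto(1-\tau)b+\tau b'+\Lambda s$ is an $(r+1)$-cell at $z$. It is not essential, because $\rho(z)\le r$. Let $G$ be its composition with $S_z^k$. Every map $(h,\pi-t):\X\to\R^{r+1}$ is Lipschitz, so the left-hand side in Lemma~\ref{lm:deg}(d) is always $0$. Thus $g_{z,b'}\approx g$, and $z\in H_g$.

(iii) Let $\uu$ be a $j$-steps path from $y$ to a point $z\in H_g$, and choose $b\in V$ with $g_{z,b}$ regular. Take an open ball around $\uu$ consisting of paths from $y$ to $\No$. Let $\uu'$ be in this ball, $z'=S_y^j(\uu')$, and $b'\in V$. The map
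\[
(\tau,s)\mapsto\big((1-\tau)\uu+\tau\uu',\ (1-\tau)b+\tau b'+\Lambda s\big)\in\Oo_y^{j+k}
\]
is an $(r+1)$-cell at $y$, and it is not essential. Its composition with $S_y^{j+k}$ is a homotopy of sheets from $g_{z,b}$ to $g_{z',b'}$. As in (ii), $g_{z',b'}\approx g_{z,b}$. Since $g_{z,b}\approx g$ and $g_{z,b}$ is regular, Lemma~\ref{lm:deg}(c) gives $g_{z',b'}\approx g$. Hence $z'\in H_g$. \qed

\subsubsection*{Proof of Proposition~\ref{pr:global}}

Apply Proposition~\ref{pr:local} at $x^*$. Here $r=\rho(x^*)=\min\rho$, so $Z=\{\rho\le r\}$. Every path from $x^*$ to $\No$ ends in $M\subset Z$, hence in some member of $\Hh$. The paths of a given length from $x^*$ to a given member form an open set. By the Lindel\"of property, countably many members $H_1,H_2,\dots$ contain the endpoints of all paths from $x^*$ to $\No$.

Let $y\in M$. Go from $y$ to a point of $A_+(y)\cap A_+(x^*)$, and follow a path from there to $\No$. The endpoint is also that of a path from $x^*$, so it lies in some $H_i$. By Proposition~\ref{pr:local}(iii), $y$ then has a path to $H_i$ with rational coordinates. Thus $M$ is the union of the countably many sets
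\[
\{y\in M:\uu\in\Oo_y^j,\ S_y^j(\uu)\in H_i\},\qquad i,j\ge1,\quad\uu\in\mathbb Q^{jp}.
\]
Each of them is closed in a relatively open subset of $M$, hence is an $F_\sigma$ set. Since $M$ is locally compact, Baire's theorem shows that one of them contains a non-empty set $\Uo\cap M$ with $\Uo$ open. Let $H$ and $j_0$ be the corresponding $H_i$ and $j$. This is (iii).

Let $\nu$ be the measure associated with $H$, and let $x^\circ\in\supp\nu$. This gives (i). If $y\in Z$ has a $j$-steps path to $H$, it has a non-empty open set of them. So $P^j(y,H)>0$, and (ii) follows from (i). Finally, any state can be steered to $A_+(x^*)\subset M$, then to $\Uo$ without leaving $M$, and then to $H$. This is (iv). \qed

\subsubsection*{Proof of Theorem~\ref{th:T}}

Fix $x^*\in M$ and $k$, and write $A=A_+(x^*)$. The probability $m_{x^*}^k$ is equivalent to Lebesgue measure on $\Oo_{x^*}^k$. By inner regularity and absolute continuity, the $m_{x^*}^k$-measures of a family of Borel sets are bounded away from $0$ if and only if the Lebesgue measures of their intersections with some compact $K\subset\Oo_{x^*}^k$ are. Moreover $m_y^k\to m_{x^*}^k$ in total variation as $y\to x^*$. Hence \eqref{eq:unif} holds for some $K$ and $\No$ if and only if there is $\delta>0$ with
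\begin{equation}\label{eq:unifP}
P^k(y,A)\ge\delta\quad\text{for all $y$ in a neighborhood of }x^* .
\end{equation}

Suppose that $\Phi$ is a $\varphi$-irreducible T-chain, and take $x^*\in M$. By B3, $\sum_ia_iP^i(y,\cdot)\ge\eta$ on a compact neighborhood of $x^*$, with $\eta$ non-trivial. By \eqref{eq:full}, $2\delta:=\eta P^j(A)>0$ for some $j$. Choose $l$ with $\sum_{i>l}a_i\le\delta$. Since $A$ is invariant, $P^i(y,A)$ is non-decreasing in $i$. Therefore $P^{l+j}(y,A)\ge\delta$ on that neighborhood.

Conversely, assume \eqref{eq:unifP}. Then $\Phi$ is $\varphi$-irreducible by Theorem~\ref{th:irr}. We use the usual Baire argument for Feller chains; compare \cite[Section~6.2]{MT}. By B1, there is a non-trivial measure $\eta$ such that the sets
\[
\{y:P^m(y,\cdot)\ge\eta/l\},\qquad m,l\ge1,
\]
cover $\X$. They are closed by weak continuity. So one of them, with indices $m$ and $l$, contains a non-empty set $\Uo\cap M$ with $\Uo$ open.

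Choose a relatively compact open set $E$ with $P^k(x^*,E)>1-\delta/2$. This inequality persists near $x^*$. As $A\subset M$, we get $P^k(y,E\cap M)\ge\delta/2$ for $y$ near $x^*$. The function $\sum_{j\ge1}2^{-j}P^j(\cdot,\Uo)$ is positive and lower semi-continuous, so it is at least some $c>0$ on $\overline E$. Since $M$ is invariant,
\[
\sum_{j\ge1}2^{-j}P^{k+j+m}(y,\cdot)\ge\frac{c\,\delta}{2l}\,\eta\qquad\text{for $y$ near }x^* .
\]
Thus $x^*$ has an open petite neighborhood $\No'$. By Proposition~\ref{pr:basic}(ii), every state has an open neighborhood on which some $P^i(\cdot,\No')$ is bounded away from $0$, and this neighborhood is petite too. We conclude by B2 and B3. \qed

\subsubsection*{Proof of Theorem~\ref{th:an}}

(i) Let $r=\rank C_{x^*}^k(\w^*)$. Near $(x^*,\w^*)$ the map $J^k$ has constant rank $r$, so it sends a neighborhood of this point into an $r$-dimensional submanifold $Y$. As a map into $Y$, $S_{x^*}^k$ is a submersion at $\w^*$. Hence $A_+^k(x^*)$ contains a neighborhood of $S_{x^*}^k(\w^*)$ in $Y$. By continuity, $S_y^k(\w)\in A_+(x^*)$ for all $(y,\w)$ near $(x^*,\w^*)$, and Theorem~\ref{th:T} applies.

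(ii) Sufficiency and the T-chain property follow from (i). Suppose that $\Phi$ is $\varphi$-irreducible, and take $x^*\in M$. Let $r$ be the largest rank of $C_{x^*}^j(\w)$ over $j\ge1$ and $\w\in\Oo_{x^*}^j$. By \eqref{eq:full} and Fubini's theorem, $(J^k)^{-1}(A_+(x^*))$ has positive measure for some $k$.

Suppose that $n_k>r$. Some minor of $DJ^k$ of order $r+1$ is then not identically zero, so by analyticity it is non-zero almost everywhere. For the corresponding coordinate projection $\pi:\R^n\to\R^{r+1}$, the map $\pi J^k$ is a submersion on an open set of full measure. Preimages of null sets under it are therefore null. But $\pi(A_+(x^*))$ is null by Sard's theorem, a contradiction. Hence $n_k\le r$. Since $J^l$ factors through $J^k$, also $n_l\le r$ for all $l\ge k$.

Take $\w\in\Oo_{x^*}^j$ with $\rank C_{x^*}^j(\w)=r$. For $z$ in a neighborhood of $x^*$, we have $\w\in\Oo_z^j$ and $\rank C_z^j(\w)\ge r$. Let $\uu$ be a path of length at least $k$ from $x^*$ to that neighborhood. Then $(\uu,\w)$ has some length $l\ge k$, and $r\le\rank C_{x^*}^l(\uu,\w)\le n_l\le r$. \qed

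\subsubsection*{Proof of Theorem~\ref{th:ap}}

By Theorem~\ref{th:irr}, we may assume throughout that $\Phi$ is $\varphi$-irreducible. Take $k,H,\nu,x^\circ,\Uo,j_0$ from Proposition~\ref{pr:global}, and recall that $\nu$ is an irreducibility measure. For $x\in\Att$, the set $R_x=\{t\ge1:x\in A_+^t(x)\}$ is non-empty and closed under addition. Let $d=\gcd R_x$.

As in \cite[Proposition~3.4]{CA}, the sets $D_i=\bigcup_{m\ge0}A_+^{i+md}(x)$, $0\le i<d$, form a $d$-cycle. Indeed, one step leads from $D_i$ into $D_{i+1}$, and their union $A_+(x)$ carries every irreducibility measure. They are disjoint: if $z\in A_+^a(x)\cap A_+^b(x)$ and $z$ has a $c$-steps path to $x$, then $d$ divides both $a+c$ and $b+c$.

Conversely, let $(D_i')$ be a $d'$-cycle. Since $\nu$ is carried by $M$ and by $\bigcup_iD_i'$, we have $\nu(D_i'\cap M)>0$ for some $i$. Pick $y\in D_i'\cap M$, an $a$-steps path from $y$ to $x$, and a $j$-steps path from $x$ to $H$. For each $t\in R_x\cup\{0\}$ there is an $(a+t+j)$-steps path from $y$ to $H$. Proposition~\ref{pr:global}(ii) gives $P^{a+t+j+k}(y,D_i')>0$, so $d'$ divides $a+t+j+k$. Thus $d'$ divides every $t\in R_x$, and the period is $d$.

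If $d=1$, then $R_x$ contains all large integers. Every state then has paths of all large lengths to $x$, so $x$ is steadily attracting.

Suppose finally that some $x^*$ is steadily attracting. It has an $l$-steps path to $\Uo$ for some $l$, and so does every state in a neighborhood of $x^*$. For all large $t$, there is a $t$-steps path from $x^\circ$ to this neighborhood. Trajectories from $x^\circ$ stay in $M$, so we can continue to $\Uo\cap M$ in $l$ steps, to $H$ in $j_0$ steps, and back to $x^\circ$ in $k$ steps. Hence $R_{x^\circ}$ contains all large integers, and the period is $1$. \qed

\end{document}
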